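\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vd}{\mathsf{d}}
\newcommand{\vh}{\mathsf{h}}
\newcommand{\vq}{\mathsf{q}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vv}{\mathsf{v}}

\begin{document}

\title{Rigorous bounds on the mass splitting of the $\Delta\Delta$ dibaryon candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the $\Delta\Delta$ dibaryon candidates with $IJ^P=03^+$ ($d^*$) and $IJ^P=30^+$ ($D_{30}$) analytically, in a class of quark models that contains the central parts of the chiral quark model and the quark delocalization color screening model. The Hamiltonians of the two sectors differ by a positive operator, so every $I=3$ level lies at or above its spin-isospin mirror. This holds for any confinement, any $\sigma$ and $\pi$ exchange and any set of hidden-color channels. For two-center wave functions we prove the stronger result $M_{30}-M_{03}\ge wE_cP_{30}$, where $E_c$ is the gluon and instanton part of the $\Delta$--$N$ splitting and $P_{30}$ is the $(0s)^6$ probability of $D_{30}$. The optimal constant for the $\Delta\Delta$ channel is $w=1.105\ldots$, and one can take $w=1$ with hidden color and $w=4/7$ with arbitrary quark delocalization as well. The bound survives the folded one-pion tensor force to all orders. A companion inequality shows that a compact $d^*$ forces $D_{30}$ toward the $\Delta\Delta$ threshold.
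\end{abstract}

\maketitle

\section{Introduction}

The $SU(6)$ classification of Dyson and Xuong~\cite{Dyson} contains two degenerate $\Delta\Delta$ states, with $IJ^P=03^+$ and $30^+$. Quark cluster calculations later singled out the first of them, the $d^*$, as a likely bound state~\cite{Oka,Goldman,Yuan}. A resonance with its quantum numbers has since been observed near 2380 MeV, about 84 MeV below the $\Delta\Delta$ threshold~\cite{WASA}. Its structure is still debated. It has been described both as a compact hexaquark~\cite{FHuang} and as a hadronic $\pi N\Delta$ system~\cite{Gal}.

The mirror state $D_{30}$ could help to decide the question. Bashkanov, Brodsky and Clement proposed it as a second hidden-color state, possibly close in mass to the $d^*$~\cite{BBC}, and Gal and Garcilazo predicted it near 2.4 GeV~\cite{Gal}. A search in $pp\to pp\pi^+\pi^+\pi^-\pi^-$ found no clear signal between 2280 and 2500 MeV~\cite{WASA30}.

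Quark models usually make $D_{30}$ the heavier state~\cite{Oka,Maltman,Li}. The work closest to ours is that of Huang, Ping and Wang~\cite{HPW}, who solved the resonating group equations for both states in the chiral quark model (ChQM) and in the quark delocalization color screening model (QDCSM). They obtained splittings of 32--66 MeV and traced them to one-gluon exchange (OGE) by evaluating the color-magnetic operator for six quarks in one orbit. Later studies used compact variational states~\cite{Park}, improved baryon wave functions~\cite{Deng} or vector meson exchange~\cite{Lu}. A recent diffusion Monte Carlo calculation finds the usual order for fully antisymmetric states, but the opposite order for states antisymmetrized only within each cluster~\cite{Gordillo}. Each of these results refers to particular potentials and trial functions. To our knowledge, none gives a general proof of the ordering or a bound on the splitting that is independent of the poorly known confinement and intermediate-range attraction.

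Here we derive both. The main result is
\begin{equation}
M_{30}-M_{03}\ \ge\ wE_cP_{30}, \label{main}
\end{equation}
where $E_c$ is the contact part of the $\Delta$--$N$ splitting, $P_{30}$ is the $(0s)^6$ probability of $D_{30}$, and $w$ is a pure number that depends only on the channels retained.

Section II specifies the models. Section III contains the proofs and their consequences, and Sec.~IV summarizes the results and their limits.

\section{Quark models and model spaces}

\subsection{Chiral quark model}

The central part of the ChQM Hamiltonian~\cite{Valcarce,HPW} has the form
\begin{align}
H&=H_s+\sum_{i<j}\sum_{I,S}C_{IS}\,P^{IS}_{ij}\,\delta(\mathbf r_{ij}), \label{H}\\
H_s&=T+\sum_{i<j}\big[v_\sigma(r_{ij})+\lambda_i\!\cdot\!\lambda_j\,v_c(r_{ij})\nonumber\\
&\qquad\qquad\quad+\sigma_i\!\cdot\!\sigma_j\,\tau_i\!\cdot\!\tau_j\,v_\pi(r_{ij})\big].\nonumber
\end{align}
Here $T$ is the rest and intrinsic kinetic energy, $v_c$ contains confinement and the spin-independent part of OGE, and $P^{IS}_{ij}$ projects a pair on isospin $I$ and spin $S$.

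Let $X$ be the unitary operator that interchanges the spin and isospin labels of every quark. We use only that $H_s$ conserves total spin and isospin and commutes with $X$. The radial functions are therefore arbitrary, and relativistic kinetic energies and many-body color forces are allowed. The $S=3$ sector of Eq.~(\ref{H}) does not couple to $NN$. We define $M_{03}$ and $M_{30}$ as the lowest $L=0$ energies with $(I,S)=(0,3)$ and $(3,0)$. The tensor force is added in Sec.~\ref{tensor}.

A contact force acts on spatially symmetric pairs, whose color is then fixed by the Pauli principle. Table~\ref{strength} lists the strengths for the color-magnetic force $-(\pi\alpha_s/6m_q^2)\lambda_i\!\cdot\!\lambda_j\,\sigma_i\!\cdot\!\sigma_j\,\delta(\mathbf r_{ij})$ and for the instanton-induced force~\cite{Instanton}. We allow any positive mixture of the two and put $\kappa=C_{10}-C_{01}>0$.

\begin{table}[ht]
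\caption{Contact strengths, in units of $\pi\alpha_s/6m_q^2$ for OGE and of a positive coupling for instantons.}
\begin{tabular}{lccccc}
\hline\hline
 & $C_{00}$ & $C_{11}$ & $C_{01}$ & $C_{10}$ & $\kappa$\\
Pair color & $\bar{\mathbf 3}$ & $\bar{\mathbf 3}$ & $\mathbf 6$ & $\mathbf 6$ & \\ \hline
OGE & $-8$ & $8/3$ & $-4/3$ & $4$ & $16/3$\\
Instanton & $-2$ & $0$ & $-1$ & $0$ & $1$\\
\hline\hline
\end{tabular}
\label{strength}
\end{table}

Both forces satisfy $C_{11}-C_{00}=2\kappa$. For quark orbitals $\exp(-r^2/2b^2)$, their contribution to $M_\Delta-M_N$ is thus
\begin{equation}
E_c=\tfrac32(C_{11}-C_{00})\rho_0=3\kappa\rho_0, \label{Ec}
\end{equation}
with $\rho_0=(2\pi b^2)^{-3/2}$. The parameters $m_q=313$ MeV, $b=0.518$ fm and $\alpha_s=0.485$ of Ref.~\cite{HPW} give $E_c=146$ MeV. In a model without pion exchange $E_c=293$ MeV.

\subsection{Quark delocalization and the model spaces}

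The QDCSM~\cite{QDCSM} has no $\sigma$ exchange. It screens the confinement between quarks in different orbits, and it mixes the left and right Gaussian orbitals with a separation-dependent weight $\epsilon$. The screening involves neither spin nor isospin, so $H_s$ still commutes with $X$. We compare the two sectors at the same function $\epsilon$. Equation~(\ref{main}) then also holds if each mass is minimized over $\epsilon$.

We consider three nested spaces of fully antisymmetric color-singlet states with $I=3$ and $S=L=0$. The relative wave functions are arbitrary in each.
\begin{itemize}
\item $\M_1$ is the $\Delta\Delta(^1S_0)$ channel.
\item $\M_2$ adds the hidden-color channel of two octet clusters.
\item $\M_3$ is spanned by all configurations $q^3q^3$, $q^4q^2$ and $q^5q$ of Gaussian orbitals at two centers, with any separation and any color-spin coupling.
\end{itemize}
The spaces $\M_1$ and $\M_2$ consist of the $S$-wave ChQM channels of Ref.~\cite{HPW}, and $\M_3$ contains the $S$-wave QDCSM states for every $\epsilon$. The corresponding $d^*$ spaces are $X\M_n$.

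We write $\phi\in\M_1$ for the normalized $(0s)^6$ state of size $b$. For normalized eigenstates, the hexaquark probabilities are $P_{30}=|\langle\phi|D_{30}\rangle|^2$ and $P_{03}=|\langle X\phi|d^*\rangle|^2$.

\section{Results and discussion}

\subsection{Ordering of the mirror levels}

The operator $X$ leaves $P^{00}_{ij}$ and $P^{11}_{ij}$ fixed and interchanges $P^{10}_{ij}$ with $P^{01}_{ij}$. Hence
\[
H-XHX=\kappa\sum_{i<j}(P^{10}_{ij}-P^{01}_{ij})\,\delta(\mathbf r_{ij}).
\]
In a state with $I=3$ every pair has isospin one, so the negative term vanishes. On all such states,
\begin{equation}
H=XHX+W,\quad W=\kappa\sum_{i<j}Q_{ij}\,\delta(\mathbf r_{ij})\ge0, \label{W}
\end{equation}
where $Q_{ij}$ projects on a color-sextet pair of spin zero.

The min-max principle now gives, for the $n$th levels in any model space and its mirror image,
\begin{equation}
E_n(I=3,S=j)\ \ge\ E_n(I=j,S=3). \label{order}
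\end{equation}
This holds for $j=0,1,2$ and for every orbital angular momentum and parity. No cluster form has been assumed. In the untruncated six-body problem the $\delta$ function needs a regulator. The proof is unchanged for any regulator that is a positive operator acting only in even partial waves, such as a separable form factor.

Taking $X|D_{30}\rangle$ as a trial state for the $d^*$ gives
\begin{equation}
M_{30}-M_{03}\ \ge\ \langle D_{30}|W|D_{30}\rangle. \label{trial}
\end{equation}
For $S=0$, six of the fifteen pairs are spin singlets, so $\langle\phi|W|\phi\rangle=6\kappa\rho_0=2E_c$. This is the single-orbit value found in Ref.~\cite{HPW}. It does not bound Eq.~(\ref{trial}), because other components of the wave function can interfere destructively with $\phi$ at $\mathbf r_{ij}=0$.

In the next two subsections we limit this interference by proving
\begin{equation}
W\ge wE_c|\phi\rangle\langle\phi|,\quad
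w=\begin{cases}(2/\sqrt3-1/4)^{-1}&\text{on }\M_1,\\ 1&\text{on }\M_2,\\ 4/7&\text{on }\M_3.\end{cases} \label{op}
\end{equation}
Together with Eq.~(\ref{trial}), this yields Eq.~(\ref{main}).

\subsection{The $\Delta\Delta$ and hidden-color channels}

\emph{Color-spin algebra.} We let permutations act on color-spin vectors with an extra factor equal to their sign, so that physical states are invariant. For each of the ten partitions $A$ of the quarks into two triples, let $\vd_A$ be the unit vector of two spin-$3/2$ color singlets coupled to $S=0$. The ten vectors are permuted among themselves.

In $\vd_A$, two quarks from different triples have $\langle\sigma_i\cdot\sigma_j\rangle=-5/3$. They form a spin singlet with probability $2/3$ and, independently, a color sextet with probability $2/3$. The mean spin and color exchange operators are therefore $-1/3$ and $1/3$, and $\vd_A\cdot\vd_B=1/9$ for $A\ne B$. The color-spin vector of $\phi$ is
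\[
\vh=\frac1{\sqrt{20}}\sum_A\vd_A,\qquad \vh\cdot\vd_A=\frac1{\sqrt5},
\]
in agreement with Ref.~\cite{Harvey}. The hidden-color vector of partition $A$ is a combination of $\vh$ and $\vd_A$.

The projector $Q=Q_{12}$ annihilates the four $\vd_A$ in which quarks 1 and 2 share a triple. The other six form three pairs related by the exchange $1\leftrightarrow2$. Each pair has a common image $\vv_a$, where $a=1,2,3$ labels the splittings $34|56$, $35|46$ and $36|45$. We have $|\vv_a|^2=4/9$ and $|Q\vh|^2=6/15$, which by symmetry gives $\vv_a\cdot\vv_b=1/9$ for $a\ne b$. Thus
\begin{equation}
Q\vh=\sqrt{2/5}\;\vq,\qquad \vv_a=\tfrac{\sqrt2}{3}(\vq+\vt_a), \label{va}
\end{equation}
where $\vq$ and $\vt_a$ are unit vectors with $\vq\cdot\vt_a=0$ and $\sum_a\vt_a=0$.

\emph{Spatial variables.} Let $\Phi_0$ be the spatial part of $\phi$. We measure lengths in units of $b/\sqrt2$, so that $\Phi_0^2$ is a standard Gaussian distribution, whose average we denote by $\E$. The three-vectors
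\begin{align*}
u&=(r_1-r_2)/\sqrt2,\\
z&=(r_3+r_4+r_5+r_6-2r_1-2r_2)/\sqrt{12},\\
y_1&=(r_3+r_4-r_5-r_6)/2,
\end{align*}
and $y_2$, $y_3$, obtained from $y_1$ by $4\leftrightarrow5$ and $4\leftrightarrow6$, are independent standard Gaussians. All fifteen pairs contribute equally to $W$, so Eqs.~(\ref{Ec}) and (\ref{W}) give
\begin{equation}
\langle\Psi|W|\Psi\rangle=2E_c\,\E|\chi|^2,\quad
\chi=\sqrt{\tfrac52}\,\frac{Q\Psi}{\Phi_0}\Big|_{u=0}. \label{chi}
\end{equation}

We expand radial functions as $g=\sum_kg_k\ell_k$ in the orthonormal polynomials
\[
\ell_k(x)=\frac{(-1)^k}{c_k}L_k^{(1/2)}(x^2/2),\qquad c_k^2=\frac{(3/2)_k}{k!}.
\]
Let $x$ and $x'$ be standard Gaussian vectors with correlation $\rho$. Mehler's formula and the Laguerre generating function give
\begin{align}
\E[\ell_j(x)\ell_k(x')]&=\delta_{jk}\,\rho^{2k}, \label{mehler}\\
\E[\ell_k(\sqrt s\,x)]&=c_k(s-1)^k, \label{dil}\\
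\E[\ell_k(x)e^{\zeta\cdot x-\zeta^2/2}]&=(\zeta^2/2)^k/(k!\,c_k). \label{coh}
\end{align}
We also use $G(s)=\sum_{k\ge1}c_k^2s^k=(1-s)^{-3/2}-1$.

\emph{The bound on $\M_2$.} Every state of $\M_2$ has the form
\begin{equation}
\Psi=\Phi_0\sum_A\Big[F(x_A)\frac{\vd_A}{\sqrt{20}}+g(x_A)\,\vh\Big], \label{psi}
\end{equation}
where $x_{123|456}=(r_1+r_2+r_3-r_4-r_5-r_6)/\sqrt6$, and so on. A constant in $g$ can be moved into $F$, so we take $g_0=0$. Then $\langle\phi|\Psi\rangle=\E F$.

At $u=0$, the partitions that separate quarks 1 and 2 have $x_A=\pm\sqrt{2/3}\,y_a$. Put $\tilde F(y)=F(\sqrt{2/3}\,y)$, define $\tilde g$ likewise, and let $f=\tilde F+6\tilde g$. Equation~(\ref{va}) gives
\[
\chi=\vq\Big[\sum_{m=3}^6g(x_m)+\frac13\sum_af(y_a)\Big]+\frac13\sum_a\vt_a\tilde F(y_a),
\]
where $x_m$ belongs to the partition with triple $\{1,2,m\}$. The squared correlation is $1/9$ between two different $x_m$, and $1/6$ between any $x_m$ and any $y_a$. Using Eq.~(\ref{mehler}) and completing a square, we find
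\begin{equation}
\frac{\langle W\rangle}{E_c}=2|f_0|^2+\sum_{k\ge1}\Big[\tfrac23|\tilde F_k|^2+\tfrac23|f_k'|^2+\gamma_k|g_k|^2\Big], \label{squares}
\end{equation}
with
\begin{align*}
f'_k&=f_k+12\cdot6^{-k}g_k,\\
\gamma_k&=8+24\cdot9^{-k}-96\cdot36^{-k}\ \ge\ 8.
\end{align*}

The overlap can be written in the same variables. Equation~(\ref{dil}) with $s=3/2$ and $s=2/3$ gives
\begin{gather*}
\E F=\sum_{k\ge0}c_k2^{-k}\tilde F_k,\qquad 0=g_0=\sum_{k\ge0}c_k2^{-k}\tilde g_k,\\
\tilde g_0=\sum_{k\ge1}c_k(-3)^{-k}g_k .
\end{gather*}
These three relations combine to
\begin{equation}
\langle\phi|\Psi\rangle=f_0+\sum_{k\ge1}c_k\Big[\frac{\tilde F_k+f_k'}{2^{k+1}}-\beta_kg_k\Big], \label{overlap}
\end{equation}
where $\beta_k=6\cdot12^{-k}+3(-3)^{-k}$.

The Cauchy--Schwarz inequality applied to Eqs.~(\ref{squares}) and (\ref{overlap}) gives $|\langle\phi|\Psi\rangle|^2\le N\langle W\rangle/E_c$, with
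\begin{align}
N&=\tfrac12+\tfrac34G(\tfrac14)\nonumber\\
&\quad+\tfrac18\big[36G(\tfrac1{144})+36G(-\tfrac1{36})+9G(\tfrac19)\big]\nonumber\\
&\simeq0.9047+0.0835<1. \label{N}
\end{align}
This proves Eq.~(\ref{op}) on $\M_2$.

\emph{The bound on $\M_1$.} Here $g=0$, so only the first line of Eq.~(\ref{N}) remains, and it equals $2/\sqrt3-1/4$. Equality is approached by taking $\tilde F_0=1/2$ and $\tilde F_k=\frac34c_k2^{-k}$ up to a large cutoff in $k$. The constant $w=1.105\ldots$ is therefore optimal on $\M_1$. Since $\M_1\subset\M_2$, the value $w=1$ on $\M_2$ is within 11\% of the best possible.

\emph{Hidden color.} Let $\Pi_h$ project on the orthogonal complement of $\M_1$ in $\M_2$. It measures the hidden color that is not already produced by antisymmetrizing two $\Delta$'s.

Put $\rho=9^{-k}$. The states $\Phi_0\sum_A\ell_k(x_A)\vd_A$ and $\Phi_0\sum_A\ell_k(x_A)\vh$ have squared norms $10(1+\rho)$ and $10(1+9\rho)$, and their overlap is $2\sqrt5(1+9\rho)$. States with different $k$ are orthogonal. Hence
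\[
\|\Pi_h\Psi\|^2=\sum_{k\ge1}\frac{8(1+9\rho)(1-\rho)}{1+\rho}|g_k|^2\le\frac{64}5\sum_{k\ge1}|g_k|^2 .
\]
Comparison with Eq.~(\ref{squares}) gives $W\ge\frac58E_c\Pi_h$. The hidden-color probability $P^h_{30}=\langle D_{30}|\Pi_h|D_{30}\rangle$ thus obeys
\begin{equation}
M_{30}-M_{03}\ \ge\ \tfrac58E_cP^h_{30}. \label{hidden}
\end{equation}

\emph{Finite range.} On $\M_1$, Eq.~(\ref{op}) also holds when the color-magnetic $\delta$ function is replaced by a Gaussian of any range. In Eq.~(\ref{Ec}), $\rho_0$ is then the mean of this Gaussian in the $0s$ state. In Eq.~(\ref{W}), $Q_{ij}$ becomes $Q_{ij}-2Q'_{ij}$, where $Q'_{ij}$ projects on the color antitriplet of spin zero. The variable $u$ acquires a variance $\theta\in[0,1)$.

The two partitions labeled by $a$ have coordinates $x_a^\pm=\sqrt{2/3}\,y_a\pm u/\sqrt3$. Their images under $Q'_{12}$ are opposite and have squared norm $2/9$. Since $F(x_a^+)-F(x_a^-)$ is odd in $y_a$, the antitriplet cross terms between different $a$ vanish. The remaining terms are
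\[
\frac{\langle W\rangle}{E_c}=\tfrac43\E[F^*(x_1^+)F(x_1^-)]+\tfrac23\E[F^*(x_1^+)F(x_2^+)].
\]
With $\hat F(x)=F(\sqrt{(2+\theta)/3}\,x)$, Eqs.~(\ref{mehler}) and (\ref{dil}) give
\begin{align*}
\frac{\langle W\rangle}{E_c}&\ge2|\hat F_0|^2+\frac43\sum_{k\ge1}\Big(\frac{2-\theta}{2+\theta}\Big)^{2k}|\hat F_k|^2,\\
\langle\phi|\Psi\rangle&=\sum_{k\ge0}c_k\Big(\frac{1-\theta}{2+\theta}\Big)^k\hat F_k .
\end{align*}
Because $(1-\theta)/(2-\theta)\le1/2$, we again obtain $N\le\frac12+\frac34G(\frac14)$. Both $W$ and $E_c$ are linear in the smearing function. The result therefore extends to all positive mixtures of Gaussians, including the Yukawa and exponential forms.

\subsection{Delocalized quarks}

For $\M_3$ we construct a vector-valued function $\mathsf K(z,y_1,y_2,y_3)$ such that
\begin{equation}
\langle\phi|\Psi\rangle=\E[\mathsf K\cdot\chi]\ \text{ on }\M_3,\qquad \E|\mathsf K|^2<\tfrac72 . \label{K}
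\end{equation}
Equation~(\ref{chi}) and the Cauchy--Schwarz inequality then give $w=4/7$.

\emph{Conditions on $\mathsf K$.} It suffices to check Eq.~(\ref{K}) on the permutation averages of
\[
\Phi_0\,\vv\,\exp\sum_i(\xi_i\cdot r_i-\xi_i^2/2),
\]
where the $\xi_i$ sum to zero and take two values a distance $2\sqrt\tau$ apart. The overlap of such a state with $\phi$ is $\vh\cdot\vv$.

The vector $\vv$ may be taken invariant within each cluster. The antisymmetric color-spin states of one, two and three quarks contain one, two and two multiplets, respectively, and those of five and four quarks are conjugate to the first two. The independent choices are therefore:
\begin{itemize}
\item $\vh$ for $q^5q$;
\item $\vh$ and $\vd_A$ for $q^3q^3$;
\item $\vh$ and $\mathsf n_{ij}$ for $q^4q^2$, where $\mathsf n_{ij}$ is the sum of the four $\vd_A$ that keep the two-quark cluster $ij$ together.
\end{itemize}
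From Eq.~(\ref{va}), $Q\mathsf n_{12}=0$, $Q\mathsf n_{13}=\sqrt2\,\vq$ and $Q\mathsf n_{34}=2\vv_1$.

At $u=0$ the exponential becomes $\exp(\zeta\cdot x_n-\zeta^2/2)$, multiplied by $e^{-\tau}$ if quarks 1 and 2 sit at different centers. Here $x_n=n_0z+\sum_an_ay_a$, and the unit vector $n\in\mathbb R^4$ lies on one of the 22 lines of Table~\ref{lines}. A pair within a cluster of five, four, three or two quarks gives type 1, 2, 3 or 4, respectively. A pair split between the clusters of $q^5q$, $q^4q^2$ or $q^3q^3$ gives type 4, 5 or 6.

\begin{table*}
\caption{The 22 lines for $\M_3$. The other lines of each type follow by permuting the three $y$ components, together with the $\vt_a$, and by changing the signs of two of them. The last column holds for $k\ge1$.}
\begin{tabular}{cccccc}
\hline\hline
Type $j$ & ~Lines~ & Direction of $n$ & ~$2\tau/\zeta^2$~ & $K_j$ & $p_k(n)$\\ \hline
1 & 4 & $(1,\sqrt3,\sqrt3,\sqrt3)$ & $3/5$ & $(3-e^{-\tau})/2$ & $-\frac12(-\frac35)^k\,\vq$\\
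2 & 6 & $(1,\sqrt3,0,0)$ & $3/8$ & ~$[7-(4+2\tau)e^{-\tau}]/3$~ & $\frac13(k-2)(-\frac38)^k(2\vq+\vt_1)$\\
3 & 4 & $(\sqrt3,-1,-1,-1)$ & $1/3$ & $[7-(3+\tau)e^{-\tau}]/4$ & $\frac14(k-3)(-\frac13)^k\,\vq$\\
4 & 1 & $(1,0,0,0)$ & -- & $1$ & $0$\\
5 & 4 & $(1,-\sqrt3,-\sqrt3,-\sqrt3)$ & $3/5$ & $1+\tau/2$ & $\frac3{10}\delta_{k1}\,\vq$\\
6 & 3 & $(0,1,0,0)$ & $1/2$ & $(3+\tau+3e^\tau)/6$ & $2^{-k-1}(\vq+\vt_1)+\frac1{12}\delta_{k1}(\vq-\vt_1)$\\
\hline\hline
\end{tabular}
\label{lines}
\end{table*}

On a line of type $j$ we prescribe
\begin{equation}
\E[\mathsf K\,e^{\zeta\cdot x_n-\zeta^2/2}]=K_j\,\vq+T_j\,\vt_a . \label{values}
\end{equation}
Only $T_2$ and $T_6$ are nonzero, and for those lines $a$ labels the nonzero $y$ component. Summing over the fifteen pairs, the five choices of $\vv$ turn the identity in Eq.~(\ref{K}) into
\begin{align*}
10K_1+5e^{-\tau}K_4&=15,\\
6K_3+9e^{-\tau}K_6&=15,\qquad e^{-\tau}(K_6+T_6)=1,\\
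6K_2+K_4+8e^{-\tau}K_5&=15,\\
K_2+T_2+2e^{-\tau}K_5&=3 .
\end{align*}
The function $K_4$ enters at two different values of $\zeta$, but we choose it constant. The equations are solved by the $K_j$ of Table~\ref{lines}, with $T_2=(K_2-1)/2$ and $T_6=e^\tau-K_6$.

\emph{Construction.} Any vector-valued homogeneous polynomial of degree $2k$ on $\mathbb R^4$ can be written as $p_k(n)=\sum_i\alpha_{ki}(n^{(i)}\cdot n)^{2k}$ with unit vectors $n^{(i)}$. Define
\[
\mathsf K=\sum_{k,i}c_k\,\alpha_{ki}\,\ell_k(x_{n^{(i)}}).
\]
By Eq.~(\ref{coh}), the left side of Eq.~(\ref{values}) equals $\sum_kp_k(n)(\zeta^2/2)^k/k!$. We therefore need $p_0=\vq$ and the values of $p_k$ in the last column of Table~\ref{lines}.

By Eq.~(\ref{mehler}), $\E|\mathsf K|^2=\sum_kc_k^2\|p_k\|^2$, where
\[
\|p_k\|^2=\sum_{i,i'}\alpha_{ki}\cdot\alpha_{ki'}\,(n^{(i)}\cdot n^{(i')})^{2k}.
\]
This is the Bombieri norm~\cite{Bombieri}. It equals the sum of the squared coefficients of the monomials, each divided by its multinomial coefficient.

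For $k\le3$ we give the polynomials explicitly. With $\omega=\sqrt3\,n_0n_1n_2n_3$ and $a,b=1,2,3$,
\begin{align*}
p_1&=\tfrac16\sum_a(2\vq+\vt_a)n_a^2,\\
p_2&=\tfrac18\sum_a(\vq+\vt_a)n_a^2(n_a^2-3n_0^2)\\
&\quad-\vq\Big[\tfrac13\sum_{a<b}n_a^2n_b^2+\omega\Big],\\
p_3&=\tfrac1{16}\sum_an_a^4\big[(\vq+\vt_a)n_a^2-(7\vq+5\vt_a)n_0^2\big]\\
&\quad+\vq\Big[\tfrac38\sum_{a\ne b}n_a^4n_b^2+\tfrac{\omega}{48}\Big(37\sum_an_a^2-45n_0^2\Big)\Big].
\end{align*}
Substitution reproduces the table, using $\omega=9/100$, $-1/12$ and $-9/100$ on lines of type 1, 3 and 5. The norms are $\|p_1\|^2=5/12$, $\|p_2\|^2=239/576$ and
\[
\|p_3\|^2=\tfrac3{128}+\tfrac{37}{640}+\tfrac9{160}+\tfrac{1369}{30720}+\tfrac{45}{2048}<0.205 .
\]
The terms with $k\le3$ thus contribute less than $2.86$ to $\E|\mathsf K|^2$.

For $k\ge4$ we take the $n^{(i)}$ to be the 22 lines themselves and solve for the $\alpha_{ki}$. The matrix $(n^{(i)}\cdot n^{(i')})^{2k}$ has unit diagonal. At $k=4$, its off-diagonal row sums for the six types are less than
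\[
0.28,\quad0.56,\quad0.67,\quad0.28,\quad0.69,\quad0.71,
\]
and they decrease with $k$. By Gershgorin's theorem all its eigenvalues exceed $1/4$. The solution therefore exists and satisfies $\|p_k\|^2\le4s_k$, where $s_k$ is the sum of the squared values on all lines:
\[
s_k=\Big(\frac9{25}\Big)^k+\frac{10(k-2)^2}3\Big(\frac9{64}\Big)^k+\frac{(k-3)^2}{4\cdot9^k}+\frac3{2\cdot4^k}.
\]
We have $c_4^2s_4<0.069$. For $k\ge4$, each of the four terms of $c_k^2s_k$ falls by more than half when $k$ increases by one. Hence
\[
\E|\mathsf K|^2<2.86+8\times0.069<\tfrac72 ,
\]
which completes the proof of Eq.~(\ref{op}).

\subsection{The tensor force}\label{tensor}

The pion tensor force does not commute with $X$, so it could in principle reverse the order. We now add the channels $\Delta\Delta(^5D_0)$ and $\Delta\Delta(^7D_3)$. All matrix elements involving a $D$ wave are taken from the $\pi$ and $\sigma$ potentials folded over the two $\Delta$'s. This omits quark exchange in those matrix elements, as well as the noncentral color forces. We show that Eqs.~(\ref{main}) and (\ref{hidden}) remain exact in this model, for the parameters of Ref.~\cite{HPW}.

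In ordinary units, the folded Yukawa function with cutoff $\Lambda$ is
\[
Y_m(R)=\frac{\Lambda^2}{\Lambda^2-m^2}\int_0^\infty\!dt\,\frac{e^{-m^2t}-e^{-\Lambda^2t}}{2\sqrt\pi\,s^{3/2}}\,e^{-R^2/4s},
\]
where $s=t+b^2/3$. The $\sigma$ meson gives $V_\sigma=-36\alpha_{ch}(m_q/m_\pi)^2Y_{m_\sigma}$ and a term $V_{LS}\,\mathbf L\cdot\mathbf S$ with $V_{LS}\le0$. The pion gives $\mathbf T_1\cdot\mathbf T_2(\mathbf S_1\cdot\mathbf S_2V_C+S_{12}V_T)$, where
\begin{gather*}
S_{12}=3(\mathbf S_1\cdot\hat{\mathbf R})(\mathbf S_2\cdot\hat{\mathbf R})-\mathbf S_1\cdot\mathbf S_2,\\
V_C=g_\pi\nabla^2Y_{m_\pi},\qquad V_T=g_\pi R\,(Y_{m_\pi}'/R)',
\end{gather*}
and $g_\pi=16\alpha_{ch}/27m_\pi^2$.

For $D_{30}$, $\mathbf T_1\cdot\mathbf T_2=9/4$. Quantizing the spins along $\hat{\mathbf R}$, the operator $S_{12}$ sends $|S{=}0\rangle$ to $-3|2,0\rangle$, and its expectation value in $|2,0\rangle$ is $-3$.

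For the $d^*$, $\mathbf T_1\cdot\mathbf T_2=-15/4$. Within $S=3$, the eigenvalues of $S_{12}$ are $\frac9{10}(M_S^2-4)$. The $S$--$D$ matrix element is their root mean square, $9\sqrt3/5$. The $D$--$D$ element is their mean cube divided by their mean square, $99/70$.

With suitable phases, the $S$--$D$ couplings are therefore $\frac{27}4V_T$ for $D_{30}$ and exactly $\sqrt3$ times this for the $d^*$. The $D$-wave Hamiltonians are
\begin{align*}
h_{30}&=h-\tfrac{27}{16}V_C-\tfrac{27}4V_T-6V_{LS},\\
h_{03}&=h-\tfrac{135}{16}V_C-\tfrac{297}{56}V_T-3V_{LS},\\
h&=2M_\Delta+\frac1{3m_q}\Big(-\frac{d^2}{dR^2}+\frac6{R^2}\Big)+V_\sigma .
\end{align*}

Let a normalized bound $D_{30}$ have $S$-wave part $\Psi$ and $D$-wave part $\eta$. For the $d^*$ we take the trial state $(X\Psi,\eta/\sqrt3)$. It has the same coupling energy, and its norm is at most one. In this state the quadratic form of $H-M_{30}$ equals
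\[
-\langle\Psi|W|\Psi\rangle-\tfrac13\langle\eta|3h_{30}-h_{03}-2M_{30}|\eta\rangle .
\]
Since $M_{30}\le2M_\Delta$, we obtain $M_{30}-M_{03}\ge\langle\Psi|W|\Psi\rangle$ provided that $3h_{30}-h_{03}\ge4M_\Delta$.

The spin-orbit contribution to $3h_{30}-h_{03}$ is $-15V_{LS}\ge0$. By Hardy's inequality, $-d^2/dR^2\ge1/4R^2$, it is enough that for all $R$
\begin{equation}
R^2\Big(-V_\sigma-\tfrac{27}{16}V_C+\tfrac{837}{112}V_T\Big)\le\frac{25}{12m_q}. \label{hardy}
\end{equation}
Put $\nu=R^2/4s$ under the integral for $Y_m$. The elementary bounds $\nu e^{-\nu}\le1/e$, $(6\nu-4\nu^2)e^{-\nu}\le2/\sqrt e$ and $4\nu^2e^{-\nu}\le16/e^2$, together with $s\ge b^2/3$, give
\begin{align*}
R^2Y_{m_\sigma}&\le2\sqrt3/(e\sqrt\pi\,m_\sigma^2b),\\
-R^2V_C&\le2e^{-1/2}g_\pi Y_{m_\pi}(0),\\
0\le R^2V_T&\le16e^{-2}g_\pi Y_{m_\pi}(0).
\end{align*}
Here $Y_m(0)=\Lambda^2[J(\Lambda)-J(m)]/(\Lambda^2-m^2)$, with $J(m)=m\,e^{m^2b^2/3}\,\mathrm{erfc}(mb/\sqrt3)$.

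The values $\alpha_{ch}=0.027$, $m_\pi=138$ MeV, $m_\sigma=675$ MeV and $\Lambda=4.2$ fm$^{-1}$ give $g_\pi Y_{m_\pi}(0)=6.50$ MeV\,fm$^2$. The three terms on the left of Eq.~(\ref{hardy}) are then below 118, 14 and 106 MeV\,fm$^2$, while the right side is 259 MeV\,fm$^2$. The condition holds. It continues to hold if the $\sigma$ meson is removed or the tensor force is weakened, and adding further $\Delta\Delta$ partial waves to the $d^*$ can only lower $M_{03}$.

\subsection{Consequences for the two states}

First, the ordering found in Ref.~\cite{HPW} is a property of the whole class of Hamiltonians (\ref{H}), and by Eq.~(\ref{order}) it extends to all excited levels. The inelastic widths tabulated there for the two states follow a single increasing function of the mass. In any such prescription, the ordering of these widths follows from that of the masses.

The splitting is not a unique signature of gluon exchange, however. At equal $E_c$, the instanton force gives exactly the same operator $W$. Additional exchanges $v_1\,\tau_i\cdot\tau_j+v_2\,\sigma_i\cdot\sigma_j$ of any range add $\sum_{i<j}(v_1-v_2)(1-\sigma_i\cdot\sigma_j)$ to $W$. They preserve the bounds for the central Hamiltonian whenever $v_1\ge v_2$.

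Secondly, a $D_{30}$ close to the $d^*$ cannot be a $(0s)^6$ hexaquark. Take the space $\M_2$ and $E_c=146$ MeV. If the splitting is at most 20 MeV, Eqs.~(\ref{main}) and (\ref{hidden}) give $P_{30}\le14\%$ and $P^h_{30}\le22\%$. This excludes, within these models, a nearly degenerate hidden-color partner of the kind suggested in Ref.~\cite{BBC}. For $E_c=293$ MeV and the observed $d^*$ mass, every $D_{30}$ below the $\Delta\Delta$ threshold has $P_{30}\le84/293<29\%$.

Thirdly, the structure of the $d^*$ limits the mass of $D_{30}$. Consider the central Hamiltonian, and let $B$ be the gap between the $d^*$ and the rest of its spectrum. If the $d^*$ is the only bound state, $B$ is its binding energy. With $|\psi\rangle=X|d^*\rangle$, Eqs.~(\ref{W}) and (\ref{op}) give, in the $I=3$ space,
\[
H-M_{03}\ \ge\ B\,(1-|\psi\rangle\langle\psi|)+wE_c|\phi\rangle\langle\phi| .
\]
This is a finite-rank comparison of the type used by Bazley and Fox~\cite{Bazley}. On the plane of $\psi$ and $\phi$, the right side has trace $\Sigma=B+wE_c$ and determinant $BwE_cP_{03}$. On the orthogonal complement it equals $B$. Its lowest eigenvalue gives
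\begin{equation}
M_{30}-M_{03}\ \ge\ \tfrac12\Big[\Sigma-\sqrt{\Sigma^2-4BwE_cP_{03}}\Big]. \label{mass}
\end{equation}
Table~\ref{bounds} evaluates this bound. Read in reverse, it shows that a $D_{30}$ at or below 2410 MeV would limit the $(0s)^6$ probability of the $d^*$ to one half. This probability refers to the baryon size $b$, so a strongly swollen six-quark state is constrained less.

\begin{table}[ht]
\caption{Lower bounds on $M_{30}$, in MeV, from Eq.~(\ref{mass}) with hidden color ($w=1$), $M_{03}=2380$ MeV and $B=84$ MeV. The $\Delta\Delta$ threshold is 2464 MeV.}
\begin{tabular}{l|ccccc}
\hline\hline
$P_{03}$ & 0.3 & 0.5 & 0.7 & 0.9 & 1\\ \hline
$E_c=146$ MeV & 2397 & 2410 & 2426 & 2448 & 2464\\
$E_c=293$ MeV & 2400 & 2416 & 2433 & 2452 & 2464\\
\hline\hline
\end{tabular}
\label{bounds}
\end{table}

\section{Summary}

We have compared the $IJ^P=03^+$ and $30^+$ $\Delta\Delta$ states without solving for either. For central forces with a contact hyperfine term, the two sectors differ only by a repulsion in color-sextet quark pairs, and this orders all their levels. For two-center wave functions, the splitting is at least $wE_c$ times the hexaquark probability of $D_{30}$. The constant $w=1.105\ldots$ is optimal for the $\Delta\Delta$ channel, $w=1$ holds with hidden color, and $w=4/7$ holds with arbitrary delocalization. None of these numbers depends on confinement or on $\sigma$ and $\pi$ exchange.

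The results have definite limits. A locally smeared color-magnetic force is covered only in the $\Delta\Delta$ channel. The tensor force is included only in its folded form, and only for Eqs.~(\ref{main}) and (\ref{hidden}). Mass shifts due to open decay channels are not included, and the bounds do not establish that $D_{30}$ is bound. Within these limits, a measured $D_{30}$ mass would place upper bounds on the hexaquark content of both dibaryons.

\end{document}
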